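\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\addtocounter{section}{-1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lgl}{\mathfrak{gl}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Kill}{\mathrm{Kill}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\germ}{\mathrm{germ}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cV}{\mathcal{V}}
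\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Zcl}[1]{\overline{\overline{#1}}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}

\begin{document}

\title[Rigid geometric structures and exponential polynomials]
{Rigid geometric structures, invariant measures, and signs of
exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the fact that a real exponential polynomial has constant sign
near infinity, we derive a short proof of An's theorem on isometric
actions of a connected Lie group on a smooth or analytic manifold
with a rigid $\A$-structure. This theorem contains Gromov's
centralizer and representation theorems and a case of his open dense
orbit theorem, and we obtain it in full. The original proof depends
on ergodic decomposition, tameness of algebraic actions, and the
Borel density theorem. We replace all of these by the
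Tarski--Seidenberg theorem and dominated convergence.
\end{abstract}

\maketitle

\section{Notation and conventions}\label{S:notation}

Fix $\varepsilon\in\{\infty,\omega\}$ and a connected $C^\varepsilon$
manifold $M$ of dimension $n$, carrying a rigid $C^\varepsilon$
geometric structure $\sigma$ of algebraic type (a rigid
$\A$-structure). The structure lifts to the universal cover
$\pi:\widetilde M\to M$, whose deck group is $\Gamma=\pi_1(M)$.
Isometries and Killing fields are of class $C^\varepsilon$.

Our notation is that of \cite{An}. Thus $\Iso^\germ(M)$ is the
groupoid of germs of local isometries, $\Kill(M)$ is the Lie algebra
of Killing fields, and $\Kill^\germ_x(M)$ is the Lie algebra of germs
at $x$ of local Killing fields. The germ of $v$ at $x$ is
$\langle v\rangle_x$, and $\ev_x$ is evaluation at $x$. For
$\tx\in\pi^{-1}(x)$ and $w\in\Kill(\widetilde M)$ we put
$$\lambda_{\tx}(w)=d\pi(\langle w\rangle_{\tx})\in\Kill^\germ_x(M).$$

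Lie groups are second countable, and the Lie algebra of $G$ is written
$\Lg$ or $\LL(G)$. A $C^\varepsilon$ isometric action of $G$ on $M$
gives a homomorphism $\iota:\Lg\to\Kill(M)$, where $\iota(X)$ has flow
$\exp(-tX)$. Its image is $\cG$. For a measure $\mu$ on $M$, the
subgroup of $G$ preserving $\mu$ is $G_\mu$. A set is
\emph{constructible} if it is a finite union of locally closed sets.
A set is \emph{$G$-saturated} if, together with a point $x$, it
contains every $y$ with $\overline{Gy}=\overline{Gx}$.

Real algebraic groups and varieties are identified with their real
points and carry the Hausdorff topology. A double bar indicates
Zariski closure. Given a finite-dimensional real representation
$\rho$ of $G$, one calls $G$ \emph{$\rho$-discompact} if the only
normal cocompact algebraic subgroup of $\Zcl{\rho(G)}$ is
$\Zcl{\rho(G)}$ itself.

\section{Introduction}\label{S:introduction}

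\subsection{Background}

Three results of Gromov \cite{Gr} on rigid $\A$-structures are basic
to the study of their symmetries. Informally, they say the following.
\begin{itemize}
\item \emph{Open dense orbit theorem}: a dense orbit of local
isometries is open.
\item \emph{Centralizer theorem}: for a volume preserving isometric
action of a noncompact simple Lie group $G$ on a compact analytic
$M$, the Killing fields of $\widetilde M$ that commute with the
action span, at almost every point, a space containing the orbit
directions.
\item \emph{Representation theorem}: in the same situation, the
Zariski closure of the image of $\Gamma$ in its representation on
these fields contains a local copy of $G$.
\end{itemize}
Proofs and extensions are given in \cite{CQ,Fe,NZ,Zi93}. An
\cite{An} found a single theorem which yields the last two results
for a much larger class of groups and measures, and which sharpens a
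case of the first. Our purpose is to give a short proof of that
theorem.

\subsection{The general theorem}

Let a connected Lie group $G$ act on $M$ by isometries, the action
being $C^\varepsilon$. Take a $G$-invariant subspace
$\cV\subset\Kill(M)$, and a $\Gamma$-invariant subspace
$\cW\subset\Kill(\widetilde M)$ whose elements commute with the lifts
of the fields in $\cG$. Push-forward defines representations
$\rho_\cV:G\to\GL(\cV)$ and $\rho_\cW:\Gamma\to\GL(\cW)$. Put
$D=\Zcl{\rho_\cW(\Gamma)}$. An's \emph{Zariski hulls} of $\Gamma$ in
the centralizers of $\cV$ are the following objects.
\begin{itemize}
\item $\Hull_\Gamma^\cW(\Iso^\germ(M)^\cV)$ consists of the germs
$\varphi\in\Iso^\germ(M)$, from $x$ to $y$ say, such that
$d\varphi(\langle v\rangle_x)=\langle v\rangle_y$ for all $v\in\cV$,
and $d\varphi\circ\lambda_{\tx}=\lambda_{\ty}\circ C$ on $\cW$ for
some $C\in D$.
\item $\Hull_\Gamma^\cW(\Kill^\germ_x(M)^\cV)$ consists of the
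$\eta\in\Kill_x^\germ(M)$ such that $[\eta,\langle v\rangle_x]=0$ for
all $v\in\cV$, and
$\ad(\eta)\circ\lambda_{\tx}=\lambda_{\tx}\circ B$ on $\cW$ for some
$B\in\LL(D)$.
\end{itemize}
Here $\tx,\ty$ are lifts of $x,y$, and their choice does not matter.
Let $M_\reg$ be a set of regular points as in Theorem
\ref{T:Gromov}(2) below. Any such set will do, in particular
$M_\reg=M$ when $M$ is compact and analytic.

\begin{theorem}[{\cite[Thm. 1.2]{An}}]\label{T:main}
In this setting, assume that $G$ is $\rho_\cV$-discompact, and that
$\mu$ is a finite Borel measure on $M$ with
$\ker(\rho_\cV)\cdot G_\mu=G$. Then some $G$-saturated constructible
set $M'\subset M_\reg$ satisfies $\mu(M_\reg\setminus M')=0$ and has
the following properties at each of its points $x$.
\begin{itemize}
\item[(1)] A $G$-invariant open dense subset of $\overline{Gx}$ lies
in the orbit of $x$ under $\Hull_\Gamma^\cW(\Iso^\germ(M)^\cV)$.
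\item[(2)]
$T_xGx\subset\ev_x\big(\Hull_\Gamma^\cW(\Kill^\germ_x(M)^\cV)\big)$.
\end{itemize}
\end{theorem}

\subsection{The main idea in the proof and earlier work}

The jets of $\sigma$, $\cV$ and $\cW$ define an equivariant Gauss map
$\theta$ from $M$ to the orbit space $Z/H$ of a real algebraic
action. The difficulty is to show that $G$ fixes $\theta(x)$ for
almost every $x$, since $Z/H$ is in general neither a variety nor
Hausdorff.

For this An proves a Borel density theorem for algebraic quotients
\cite[Thm. 1.8]{An}. He uses Effros' results on the Borel structure
of $Z/H$, ergodic decomposition and tameness to reduce to one orbit.
He then compares the stabilizer with an algebraic group, extends the
invariance of the measure to a Zariski closure by a theorem of Dani,
and applies Shalom's Borel density theorem \cite{Sh}. In a related
problem, Bader, Frances and Melnick \cite{BFM} combine Shalom's
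theorem with Rosenlicht's stratification. Bader, Duchesne and
L\'ecureux \cite{BDL} obtain general density theorems through
disintegration and the action on the space of measures.

We use none of these tools. If $X\in\Lgl(\cV)$ has real eigenvalues,
then any polynomial in the entries of $e^{tX}$ has constant sign for
large $t$. Hence a trajectory of $e^{tX}$ in $Z/H$ eventually stays
inside or stays outside any given semialgebraic set. In the presence
of a finite invariant measure, this forces the set to be invariant
modulo null sets. Countably many such sets separate points, so almost
every point is fixed. Finally, discompactness supplies enough
elements $X$ to generate the group.

\begin{remark}
\begin{itemize}
\item[(1)] The Gauss map is An's and develops an idea of
\cite[Sect. 5]{Gr}. The dimension count in Theorem \ref{T:Borel}(1)
and the geometric arguments in Section \ref{S:proof} are shortened
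forms of arguments in \cite{An}. Treating $\cV$ and $\cW$ together
reduces the jet computations to one lemma, and part (2) of the
theorem then comes from differentiating one stabilizer.
\item[(2)] Playing the limit behavior of linear orbits against an
invariant measure is the method of Furstenberg's and Dani's proofs of
Borel density \cite{Fu,Da}; see also \cite[Sect. 4.7]{Mo}. The sign
property of exponential polynomials is classical, and visits of
linear orbits to semialgebraic sets are studied in program
verification, for instance in \cite{KOW}. Our contribution is to apply
the sign property directly in the quotient (Lemma \ref{L:sign}).
\item[(3)] No result proved in \cite{An} is used. We quote only the
foundational facts listed in Section \ref{S:review} and textbook Lie
theory. We do not reprove \cite[Thm. 1.8]{An} over general local
fields, as Theorem \ref{T:main} does not need it.
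\end{itemize}
\end{remark}

\subsection{Organization of the paper}

Section \ref{S:review} lists the quoted facts. Section
\ref{S:discompact} finds generators with real eigenvalues for a
discompact group, and Section \ref{S:Borel} contains the sign
argument. The proof of Theorem \ref{T:main} is completed in Section
\ref{S:proof}.

\section{Review of geometric structures and algebraic actions}
\label{S:review}

Let $F^k(M)$ be the bundle of $k$-jets at $0$ of local
diffeomorphisms from $\RR^n$ to $M$. Its structure group $\GL^k(n)$
is real algebraic. An $\A$-structure of order $r$ is an equivariant
$C^\varepsilon$ map $\sigma:F^r(M)\to\Sigma$, where $\Sigma$ is a
real algebraic manifold with a regular $\GL^r(n)$-action. For
$k\ge r$, its prolongation
$$\sigma^{k-r}:F^k(M)\to J_n^{k-r}(\Sigma)$$
is an $\A$-structure of order $k$ preserved by all local isometries
of $\sigma$ (see \cite{CQ,Fe}). For $\beta,\beta'\in F^k(M)$, the jet
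$\beta'\circ\beta^{-1}$ is an \emph{infinitesimal isometry of order
$k$} if $\sigma^{k-r}(\beta')=\sigma^{k-r}(\beta)$. Rigidity means
that, for some $i\ge r$, an infinitesimal isometry of order $i+1$
fixing a point is determined by its $i$-jet. We fix such an $i$.

\begin{theorem}[Gromov]\label{T:Gromov}
A rigid $\A$-structure has the following properties.
\begin{itemize}
\item[(1)] A Killing field on $M$ is determined by its germ at any
point $x$, and an element of $\Kill_x^\germ(M)$ is determined by its
$i$-jet. So $\Kill(M)$ and $\Kill_x^\germ(M)$ have finite dimension.
\item[(2)] There are an integer $k>i$ and an open dense
$\Iso^\germ(M)$-invariant set $M_\reg$ such that each $x\in M_\reg$
has an open neighborhood $U_x$ with this property: every
infinitesimal isometry of order $k$ from $x$ to a point of $U_x$ is
the $k$-jet of a local isometry.
\item[(3)] For $x\in M_\reg$, the germs of local isometries fixing
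$x$ form a Lie group $\Iso_x^\germ(M)$. Its Lie algebra is
$\{\xi\in\Kill_x^\germ(M)\mid\ev_x(\xi)=0\}$, and $\exp(-t\xi)$ is the
germ of the time $t$ flow of $\xi$.
\end{itemize}
\end{theorem}

These facts come from \cite[Sect. 1]{Gr}, in particular 1.6.F and
1.6.H. They are also the starting point of \cite{An}, where they are
recalled in Section 3. We fix $k$ and $M_\reg$ as in (2).

Write $\Vect^i_x$ for the space of $i$-jets at $x$ of vector fields.
Since $k>i$, the $k$-jet $\beta$ of a local diffeomorphism sending
$x$ to $y$ induces an isomorphism $\beta_*:\Vect^i_x\to\Vect^i_y$,
compatibly with composition.

A subset of a real algebraic variety is \emph{semialgebraic} if, in
each of finitely many affine charts covering the variety, it is a
finite Boolean combination of sets $\{P>0\}$ with $P$ a polynomial.
The rational balls in these charts give a countable base of
semialgebraic open sets. We need two classical facts.
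\begin{itemize}
\item[(A1)] Images and preimages of semialgebraic sets under regular
maps are semialgebraic (Tarski--Seidenberg, \cite[Sect. 2.2]{BCR}).
\item[(A2)] The orbits of a regular action of a real algebraic group
are locally closed (\cite[Sect. 3.1]{Zi84}).
\end{itemize}
Recall also that a locally closed subgroup of a topological group is
closed.

\section{Discompact groups}\label{S:discompact}

The next lemma also follows from the structure theory in \cite{Sh}
and \cite[Sect. 5]{An}. We prove it directly from the definition.

\begin{lemma}\label{L:span}
If a connected Lie group $G$ is discompact with respect to
$\rho:G\to\GL(\cV)$, then $d\rho(\Lg)$ is spanned by elements all of
whose eigenvalues are real.
\end{lemma}

\begin{proof}
Put $L=\Zcl{\rho(G)}$. A regular homomorphism from $L$ to a compact
real algebraic group has closed image by (A2). Its kernel is
therefore cocompact, and so the homomorphism is trivial. We apply
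this to both parts of a Levi decomposition $\Lr+\Ls$ of
$\La=d\rho(\Lg)$.

Let $E$ be a composition factor of the $G$-module $\cV\otimes\CC$. By
Zariski density $L$ acts on $E$, with determinant $\chi:L\to\CC^*$
say. The homomorphism $\chi/\overline{\chi}:L\to\mathrm{U}(1)$ is
trivial, so all elements of $\La$ have real trace on $E$. By Lie's
theorem the radical $\Lr$ acts on $E$ by scalars, and these scalars
must then be real. Hence every element of $\Lr$ has real eigenvalues.

Let $\Ls'$ be a simple ideal of $\Ls$, regarded as a quotient of
$\La$. The adjoint action of $\rho(G)$, and hence that of $L$,
descends to a nontrivial action on $\Ls'$ preserving the Killing
form. This form therefore cannot be definite, so $\Ls'$ is
noncompact and contains nonzero $\ad$-nilpotent elements. Their span
is invariant under all automorphisms, so it is an ideal and equals
$\Ls'$. Such elements are nilpotent in every finite-dimensional
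representation of $\Ls'$, in particular on $\cV$.
\end{proof}

\section{Invariant measures on algebraic quotients}\label{S:Borel}

In this section $H$ is a real algebraic group, and $\GL(\cV)\times H$
acts regularly on a real algebraic manifold $Z$. Give $Y=Z/H$ the
quotient topology and its Borel sets. The quotient map $q:Z\to Y$ is
open, and $\GL(\cV)$ acts continuously on $Y$.

By (A2), each orbit $Hz$ equals $\overline{Hz}\cap O$ for an open set
$O$, which we may replace by $HO$. So \emph{points of $Y$ are locally
closed}. Consequently two points lying in the same open sets are
equal, and the stabilizer in $\GL(\cV)$ of a point of $Y$ is closed.

\begin{lemma}\label{L:sign}
Let $X\in\Lgl(\cV)$ have only real eigenvalues. If $A=e^X$ preserves
a finite Borel measure $\nu$ on $Y$, then $Ay=y$ for $\nu$-a.e. $y$.
\end{lemma}

\begin{proof}
Let $U\subset Z$ be open and semialgebraic, and let $f$ be the
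indicator function of $q(U)$. We claim that, for every $y=q(z)$, the
sequence $f(A^my)$ is eventually constant.

By (A1), the set $\{B\in\GL(\cV)\mid Bz\in HU\}$ is semialgebraic.
Thus $f(By)$ depends only on the signs of finitely many polynomials
$P$ in the entries of $B$. As $X$ has real eigenvalues,
$$P(e^{tX})=\sum_jp_j(t)e^{c_jt}$$
is a finite sum with distinct real $c_j$ and real polynomials $p_j$.
Either this function vanishes identically, or for large $t$ it has
the sign of its dominant term. The claim follows.

Invariance of $\nu$ and dominated convergence now give
\begin{equation}\label{E:key}
\int|f(Ay)-f(y)|\,d\nu(y)=\int|f(A^{m+1}y)-f(A^my)|\,d\nu(y)
\xrightarrow[m\to\infty]{}0.
\end{equation}
So $f(Ay)=f(y)$ almost everywhere. Let $U$ run through a countable
base of $Z$. The sets $q(U)$ form a base of $Y$, so for almost every
$y$ the points $y$ and $Ay$ lie in the same open sets. They are
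therefore equal.
\end{proof}

\begin{theorem}\label{T:Borel}
Let a connected Lie group $G$ act on $Y$ through a representation
$\rho:G\to\GL(\cV)$, and let $Y^G$ be its set of fixed points.
\begin{itemize}
\item[(1)] $Y^G$ is a finite Boolean combination of $G$-invariant
open sets.
\item[(2)] If $G$ is $\rho$-discompact, then $Y^G$ is conull for
every finite $G$-invariant Borel measure on $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Put $a(z)=\dim Hz$ and $b(z)=\dim(G\times H)z$, so that $a\le b$.
These functions are constant on $(G\times H)$-orbits. They are lower
semicontinuous, being the ranks of the infinitesimal actions. We view
them as functions on $Y$. The stabilizer of $q(z)$ in $G$ is the
projection of the stabilizer of $z$ in $G\times H$, so its
codimension in $G$ is $b(z)-a(z)$. Since $G$ is connected,
$$Y^G=\{a=b\}=\bigcup_{j=0}^{\dim H}
\big(\{a\ge j\}\setminus\{b\ge j+1\}\big).$$

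(2) By Lemma \ref{L:span}, $d\rho(\Lg)$ has a basis $X_1,\dots,X_d$
of elements with real eigenvalues. By Lemma \ref{L:sign}, almost
every $y$ is fixed by the countably many elements $e^{X_j/m}$,
$m=1,2,\dots$. The stabilizer of $y$ is closed, so it contains the
one-parameter groups $e^{tX_j}$. These generate $\rho(G)$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We return to the setting of Theorem \ref{T:main} and write
$\rho=\rho_\cV$. For $\tx\in\pi^{-1}(x)$, define a linear map on the
external direct sum of $\cV$ and $\cW$ by
$$\Lambda_{\tx}:\cV\oplus\cW\to\Kill_x^\germ(M),\qquad
\Lambda_{\tx}(v,w)=\langle v\rangle_x+\lambda_{\tx}(w).$$
Let $\gamma\in\Gamma$, and let $\tilde g$ be a lift of $g\in G$ to the
universal cover $\widetilde G$, which acts on $\widetilde M$. We have
$\pi\circ\gamma=\pi$ and $\pi\circ\tilde g=g\circ\pi$. Moreover the
connected group $\widetilde G$ fixes $\cW$ pointwise, because its Lie
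algebra commutes with $\cW$. Hence
\begin{equation}\label{E:rules}
\Lambda_{\tx}=\Lambda_{\gamma\tx}\circ(1\oplus\rho_\cW(\gamma)),\qquad
dg\circ\Lambda_{\tx}=\Lambda_{\tilde g\tx}\circ(\rho(g)\oplus1).
\end{equation}

Put $\sH=\Hull_\Gamma^\cW(\Iso^\germ(M)^\cV)$ and
$\mathfrak h_x=\Hull_\Gamma^\cW(\Kill_x^\germ(M)^\cV)$. For an
isometry germ $\varphi$ from $x$ to $y$, and for
$\eta\in\Kill_x^\germ(M)$, the definitions read
\begin{align}
\varphi\in\sH&\iff d\varphi\circ\Lambda_{\tx}
=\Lambda_{\ty}\circ(1\oplus C)\ \text{ for some }C\in D,\label{E:hull1}\\
\eta\in\mathfrak h_x&\iff\ad(\eta)\circ\Lambda_{\tx}
=\Lambda_{\tx}\circ(0\oplus B)\ \text{ for some }B\in\LL(D).\label{E:hull2}
\end{align}
By \eqref{E:rules}, neither condition depends on the lifts. By
\eqref{E:hull1}, $\sH$ contains the identity germs and is closed
under composition and inversion, so its orbits partition $M$.

We now build the Gauss map. Set
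$$Z=J_n^{k-r}(\Sigma)\times\Hom(\cV\oplus\cW,\Vect_0^i(\RR^n)),\qquad
H=\GL^k(n)\times D.$$
The group $\GL(\cV)\times H$ acts regularly on $Z$ by
$$(A,\alpha,C).(\zeta,\ell)
=\big(\alpha.\zeta,\ \alpha_*\circ\ell\circ(A\oplus C)^{-1}\big).$$
To a lift $\tx$ of $x$ and a frame $\beta\in F^k(M)_x$ we attach the
point
$$\Phi(\tx,\beta)=\big(\sigma^{k-r}(\beta),\
\beta_*^{-1}\circ j_x^i\circ\Lambda_{\tx}\big)\in Z.$$
The equivariance and $G$-invariance of $\sigma^{k-r}$, together with
\eqref{E:rules}, give
\begin{equation}\label{E:Phi}
\begin{aligned}
\Phi(\gamma\tx,\beta\circ\alpha^{-1})
&=(1,\alpha,\rho_\cW(\gamma)).\Phi(\tx,\beta),\\
\Phi(\tilde g\tx,j_x^kg\circ\beta)&=(\rho(g),1,1).\Phi(\tx,\beta).
\end{aligned}
\end{equation}
Thus $\theta(x)=H\Phi(\tx,\beta)$ is a well defined map
$\theta:M\to Y=Z/H$, and $\theta(gx)=\rho(g)\theta(x)$. It is
continuous, since $\tx$ and $\beta$ can locally be chosen to depend
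smoothly on $x$.

\begin{lemma}\label{L:germ}
Let $x\in M_\reg$, $y\in U_x$ and $A\in\GL(\cV)$ satisfy
$\theta(y)=A\theta(x)$. For any lifts $\tx,\ty$ there are an isometry
germ $\varphi$ from $x$ to $y$ and an element $C\in D$ such that
$$d\varphi\circ\Lambda_{\tx}=\Lambda_{\ty}\circ(A\oplus C).$$
\end{lemma}

\begin{proof}
Choose a frame $\beta$ at $x$. By the hypothesis and the first line
of \eqref{E:Phi}, there are a frame $\beta'$ at $y$ and $C\in D$ with
$\Phi(\ty,\beta')=(A,1,C).\Phi(\tx,\beta)$. The first coordinate of
this equation says that $\beta'\circ\beta^{-1}$ is an infinitesimal
isometry. By Theorem \ref{T:Gromov}(2) it is the $k$-jet of an
isometry germ $\varphi$. The second coordinate says that
$$j_y^i\circ\Lambda_{\ty}\circ(A\oplus C)
=(\beta'\circ\beta^{-1})_*\circ j_x^i\circ\Lambda_{\tx}
=j_y^i\circ d\varphi\circ\Lambda_{\tx}.$$
By Theorem \ref{T:Gromov}(1) we may cancel $j_y^i$.
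\end{proof}

Define
$$M'=M_\reg\cap\theta^{-1}(Y^G).$$
The hypothesis on $\mu$ means that $\rho(G_\mu)=\rho(G)$, so
$\theta_*\mu$ is $G$-invariant. Theorem \ref{T:Borel}(2) then gives
$\mu(M_\reg\setminus M')=0$. By Theorem \ref{T:Borel}(1), $M'$ is a
finite Boolean combination of $G$-invariant open sets. It is thus
constructible. It is also $G$-saturated, because an invariant open
set contains $x$ exactly when it meets $\overline{Gx}$. It remains to
verify (1) and (2) at a point $x\in M'$.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Consider
$$S=\overline{Gx}\cap M_\reg\cap\theta^{-1}(\theta(x)).$$
The point $\theta(x)$ is fixed by $G$ and locally closed, so $S$ is
$G$-invariant and locally closed. As $Gx\subset S\subset\overline{Gx}$,
the set $S$ is connected and is dense in $\overline{Gx}$. Being
locally closed, it is also open in $\overline{Gx}$.

For $y\in S$, Lemma \ref{L:germ} with $A=1$ and \eqref{E:hull1} show
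that $S\cap U_y$ lies in the $\sH$-orbit of $y$. So the $\sH$-orbits
partition $S$ into relatively open sets. By connectedness, $S$ lies
in the orbit of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Fix a lift $\tx$ and write $\Lambda=\Lambda_{\tx}$. By Theorem
\ref{T:Gromov}(3), $\varphi\mapsto d\varphi$ is a representation of
the Lie group $\Iso_x^\germ(M)$ on $\Kill_x^\germ(M)$, with
differential $\ad$. Hence
$$Q=\{(\varphi,g,C)\in\Iso_x^\germ(M)\times G\times D\mid
d\varphi\circ\Lambda=\Lambda\circ(\rho(g)\oplus C)\}$$
is a closed subgroup. Since $G$ fixes $\theta(x)$, Lemma \ref{L:germ}
with $y=x$, $\ty=\tx$ and $A=\rho(g)$ shows that the projection
$Q\to G$ is onto. Its differential is then onto as well. So for each
$X\in\Lg$ there are $\xi\in\Kill_x^\germ(M)$ with $\ev_x(\xi)=0$ and
$B\in\LL(D)$ such that
$$\ad(\xi)\circ\Lambda=\Lambda\circ(d\rho(X)\oplus B).$$
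On the other hand, $d\rho(X)v=[\iota(X),v]$ for $v\in\cV$, and the
lift of $\iota(X)$ commutes with $\cW$. Therefore
$$\ad(\langle\iota(X)\rangle_x)\circ\Lambda
=\Lambda\circ(d\rho(X)\oplus0).$$
Subtracting and using \eqref{E:hull2}, we find that
$\eta=\langle\iota(X)\rangle_x-\xi$ belongs to $\mathfrak h_x$. We
have $\ev_x(\eta)=\ev_x(\iota(X))$, and these vectors fill $T_xGx$ as
$X$ ranges over $\Lg$.
\end{proof}

\end{document}
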